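\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fs}{f_{\rm sph}}
\newcommand{\nB}{n_{\rm B}}

\begin{document}
\title{Quantum spherical spins as the large-$N$ limit of SU($N$) Heisenberg magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum spherical model that constrains the number of spin quanta has been argued to describe SU($N$) Heisenberg magnets at large $N$. The argument assumes that a static and homogeneous saddle point dominates. Here this is proved for the free energy of nearest neighbor magnets on hypercubic lattices, with $\kappa N$ bosons per site. For the ferromagnet the result holds at every temperature if $\kappa$ is large, and for every $\kappa$ outside a temperature window whose ends have a bounded ratio. For the antiferromagnet it holds for all $\kappa$ and all temperatures. In $d\ge3$ the limiting ferromagnet has the spherical critical point when $\kappa$ is small. When $\kappa$ is large, that point is preempted by a first order transition.
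\end{abstract}
\maketitle

\section{Introduction}

The spherical model of Berlin and Kac \cite{berlin} began as a solvable substitute for the Ising model. It acquired a physical meaning when Stanley \cite{stanley} identified its free energy with that of classical spins with infinitely many components. This identification was made rigorous by Kac and Thompson \cite{kac} and in later work \cite{shcherbina}.

The model can be quantized in more than one way. Obermair's version \cite{obermair} corresponds to quantum rotors \cite{vojta}. Nieuwenhuizen \cite{theo} proposed instead to constrain the number of spin quanta. Serral Graci\`a and Nieuwenhuizen \cite{sgn} solved two Hamiltonians with this constraint, and argued that they play the role of Stanley's limit for SU($N$) Heisenberg ferromagnets and antiferromagnets. Their argument replaces the auxiliary fields of the path integral by constants, and then takes the spin large and the temperature low. The solvable side has since been extended to general spin anisotropy \cite{wald}.

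The replacement by constants is the Schwinger boson theory of Arovas and Auerbach \cite{arovas}, which for the ferromagnet is closely related to Takahashi's modified spin wave theory \cite{takahashi}. Its link with spherical critical behavior was noticed by Sarker et al.\ \cite{sarker}. In contrast to Stanley's problem, there is a field on each bond, and the functional of these fields is not convex. Homogeneity of the dominant saddle point is thus a real assumption. It fails for the pyrochlore antiferromagnet \cite{tms}. For the square lattice antiferromagnet it has been tested numerically on finite clusters at $T=0$ \cite{misguich}. Sokal and Starinets \cite{sokal} state it as unproved even for the classical limit of the ferromagnet, the CP$^{N-1}$ model. Assuming it, they and Tchernyshyov and Sondhi \cite{ts} found first order transitions in that limit.

The quantum ferromagnet is the harder case, because it is not reflection positive \cite{speer}. For SU(2), its free energy is known asymptotically as $T\to0$ \cite{cgs,klippel}, and a proof of low temperature order has recently appeared \cite{openai}. These results do not address large $N$.

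Our purpose is to turn the correspondence of Ref.~\cite{sgn} into a theorem, without the restriction to low temperature, and to find when it carries the critical behavior with it. Two of the tools are borrowed. Conditioning on a measurement of a few subsystems is a method of Brand\~ao and Harrow \cite{bh}, and it gives a quantitative form of the de Finetti approach to mean field limits \cite{fsv}. Reflections have been used to locate the optimum of a determinant by Lieb and by Lieb and Nachtergaele \cite{lieb}. The main new steps are the two arguments for homogeneity in the ferromagnet.

Section \ref{models} defines the models and states the results. Section \ref{reduction} reduces the magnet to a problem for one boson flavor. Section \ref{inhom} derives an inequality for inhomogeneous couplings. The ferromagnet and its phase transition are treated in section \ref{ferro}, and the antiferromagnet in section \ref{anti}. We end with the questions left open.

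\section{Heisenberg spins and spherical spins}\label{models}

\subsection{SU($N$) magnets}

Take a periodic cube of even side $L\ge4$ in $d\ge1$ dimensions, with $V=L^d$ sites and nearest neighbor bonds $b=\langle ij\rangle$. Each site carries bosons $a_{i\alpha}$ of $N$ flavors, and their number is exactly $n=\lfloor\kappa N\rfloor$. For $J>0$ the Hamiltonian is
\begin{equation}
H=-\frac JN\sum_b\sum_{\alpha,\alpha'}:O_{b\alpha}^\dagger O_{b\alpha'}:\,,\qquad
O_{b\alpha}=\begin{cases}a_{i\alpha}^\dagger a_{j\alpha}&\text{ferromagnet},\\ a_{i\alpha}a_{j\alpha}&\text{antiferromagnet}.\end{cases}
\end{equation}
The colons denote normal ordering, so the terms with $\alpha=\alpha'$ are $n_{i\alpha}n_{j\alpha}$. For $N=2$ these are the Heisenberg models of spin $n/2$, up to a constant and a sublattice rotation. Thus $\kappa$ plays the role of the spin. We study
\begin{equation}
f_{N,L}=-\frac{T}{NV}\ln\tr e^{-\beta H},\qquad \beta=1/T .
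\end{equation}

\subsection{Spherical model with a self-consistent coupling}

Let $\varepsilon(k)=2\sum_a\cos k_a$ and $\lambda(k)=2d-\varepsilon(k)$, and let $\int_k$ be the average over the Brillouin zone. Put $F(x)=-\ln(1-e^{-x})$ and $\nB=-F'$. Quantum spherical spins with coupling $Q\ge0$ and $\kappa$ quanta per site have the free energy \cite{sgn}
\begin{equation}\label{g}
g(Q)=\sup_{\mu>2dQ}\Big\{-\kappa\mu+\int_k\Big[\frac{E_k-\mu}2-TF(\beta E_k)\Big]\Big\}.
\end{equation}
The counterpart of the ferromagnet is the model with momenta, for which $E_k=\mu-Q\varepsilon(k)$. The counterpart of the antiferromagnet has only pairing terms, and $E_k=\sqrt{\mu^2-Q^2\varepsilon(k)^2}$.

The supremum is reached at $\mu(Q)=2dQ+m(Q)$ with $m\ge0$. The $\mu$ derivative of the integral is the thermal density. This equals $\kappa$ if $m>0$, and is at most $\kappa$ if $m=0$. Since the density is positive, replacing $\mu(Q)$ by $\mu(Q)+\eta$ lowers the braces by at most $\kappa\eta$. The homogeneous saddle point has the free energy
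\begin{equation}\label{fs}
\fs=\min_{Q\ge0}\Big[\frac{dQ^2}{J}+g(Q)\Big].
\end{equation}

\subsection{Comparison of the two free energies}

\noindent{\bf Theorem.} {\it There are constants $c>0$ and $\kappa_1$, depending only on $d$, such that $f_{N,L}\to\fs$ as $N,L\to\infty$, in any order or jointly, in each of the following cases:
\begin{enumerate}
\item[(i)] the ferromagnet with any $\kappa>0$ and $0<T\le cJ\kappa(1+\kappa)$;
\item[(ii)] the ferromagnet with $\kappa\ge\kappa_1$ and any $T>0$;
\item[(iii)] the ferromagnet with any $\kappa>0$ and $T\ge2dJ\kappa(1+\kappa)$;
\item[(iv)] the antiferromagnet with any $\kappa>0$ and any $T>0$.
\end{enumerate}}

The consequences for the phase transition are derived in section \ref{transition}. Below, $C$ denotes constants that may change from line to line. In section \ref{reduction} they depend on $d,\kappa,J,T$. Afterwards they depend only on $d$.

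\section{Reduction to a single flavor}\label{reduction}

Let $\sigma$ be a state on the Fock space of one flavor, with entropy $S(\sigma)$. Call it admissible if $\sigma(n_i)\le\kappa$ at every site. Define
\begin{equation}
\Phi(\sigma)=\frac1V\Big[-J\sum_b|\sigma(O_b)|^2-TS(\sigma)\Big],\qquad
\Phi_L=\inf_{\sigma\ \rm admissible}\Phi(\sigma).
\end{equation}
We show that, for both magnets and all parameters,
\begin{equation}\label{red}
|f_{N,L}-\Phi_L|\le CN^{-1/4}\qquad\text{uniformly in }L .
\end{equation}

For admissible states, $|\sigma(O_b)|$ is at most $\kappa$ for the ferromagnet and $\sqrt{\kappa(1+\kappa)}$ for the antiferromagnet. Also $S(\sigma)\le Vs(\kappa)$, where $s(x)=(1+x)\ln(1+x)-x\ln x$. Mixing a state of bounded density with a weight $\delta$ of the vacuum multiplies the densities by $1-\delta$. By concavity of $S$, it raises $\Phi$ by at most $C\delta$.

\subsection{Lower bound}

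Regard the Gibbs state $\rho$ as a permutation symmetric state of the $N$ flavors. It is invariant under global U($N$) rotations, conjugated on one sublattice for the antiferromagnet. Each site carries an irreducible representation, so the reduced state of a site is a multiple of the identity. The $p$th factorial moment of $n_{i\alpha}$ is therefore
\begin{equation}
p!\,\frac{n(n-1)\cdots(n-p+1)}{N(N+1)\cdots(N+p-1)}\le p!\,\kappa^p .
\end{equation}
Hence the numbers $w_b=\langle O_{b1}^\dagger O_{b2}\rangle$ are bounded, and $\langle H\rangle/NV=-(J/V)\sum_bw_b+O(1/N)$.

Measure the first $\ell$ flavors in the basis of coherent states, with outcome $z=(z_{i\alpha})$. Let $\sigma_z$ be the state of flavor $N$ conditioned on $z$. Let $o_b$ be the mean over $\alpha\le\ell$ of $z_{i\alpha}^*z_{j\alpha}$ for the ferromagnet, or of $z_{i\alpha}z_{j\alpha}$ for the antiferromagnet. Moments of $z$ are antinormally ordered expectations. Since $i\ne j$, permutation symmetry and the moment bound give
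\begin{equation}
\E[o_b^*\,\sigma_z(O_b)]=w_b,\qquad \E|o_b|^2=w_b+O(1/\ell).
\end{equation}
Expanding $\E|\sigma_z(O_b)-o_b|^2\ge0$, we obtain $\E|\sigma_z(O_b)|^2\ge w_b-C/\ell$.

By strong subadditivity, the conditional entropy of the other flavors cannot decrease when the first $\ell$ are replaced by the record $z$. Together with subadditivity this gives
\begin{equation}
S(\rho)\le\ell Vs(\kappa)+(N-\ell)\,\E S(\sigma_z).
\end{equation}
The unmeasured flavors share at most $n$ bosons per site, so $\sigma_z(n_i)\le\kappa N/(N-\ell)$. A weight $\ell/N$ of the vacuum makes $\sigma_z$ admissible. Thus $f_{N,L}\ge\Phi_L-C(1/\ell+\ell/N)$, and we choose $\ell=\lfloor\sqrt N\rfloor$.

\subsection{Upper bound}

Take an admissible state and mix in a weight $\delta=N^{-1/4}$ of the vacuum. Average it over the global phase symmetry of $O_b$, and replace it by the Gaussian state $\sigma$ with the same second moments. These last two steps preserve $\sigma(O_b)$ and $\sigma(n_i)$, and do not lower the entropy. Each $n_i$ now has a geometric distribution.

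Put the first $N-1$ flavors in the state $\sigma^{\otimes(N-1)}$, and let $\nu_i$ be their total number at site $i$. Chebyshev's inequality gives ${\rm Prob}(\nu_i>n)\le C/(N\delta^2)$. Remove the coherences between different values of $(\nu_i)$. This does not lower the entropy or change the energy of these flavors, which is $-NJ\sum_b|\sigma(O_b)|^2+O(V)$. Next empty every site with $\nu_i>n$. Finally fill every site up to $n$ with bosons of flavor $N$. The filling is an isometry into the physical Hilbert space.

The terms of $H$ with exactly one flavor index equal to $N$ change $n_{iN}$, so they have zero expectation. The terms with both indices equal to $N$ are nonpositive. The remaining terms on a bond have norm at most $J(\nu_i+N)(\nu_j+N)/N$. Emptying therefore costs at most
\begin{equation}
\frac JN\sum_{\langle ij\rangle}\E\big[1_{\max(\nu_i,\nu_j)>n}(\nu_i+N)(\nu_j+N)\big]
\end{equation}
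in energy.

For the entropy, condition on the set of emptied sites, which costs at most $V\ln2$. Any state of one site has entropy at most $(N+\langle\nu_i\rangle)\ln2$. By subadditivity and concavity, the further loss is at most $\sum_i\E[1_{\nu_i>n}(N+\nu_i)]\ln2$.

By the Schwarz inequality, both losses are at most $CNV/(\delta\sqrt N)$. The Gibbs variational principle then gives $f_{N,L}\le\Phi_L+CN^{-1/4}$. This completes the proof of eq.~(\ref{red}).

\subsection{Quadratic Hamiltonians}

For $\mu_i>\sum_{b\ni i}|Q_b|$, let ${\cal F}(Q,\mu)$ be the free energy of
\begin{equation}\label{quad}
\sum_i\mu_in_i-\sum_b(Q_b^*O_b+Q_bO_b^\dagger).
\end{equation}
First take $Q$ and $\mu$ homogeneous, with $\mu$ chosen to give density $\kappa$. Use the Gibbs state of eq.~(\ref{quad}) in $\Phi$, together with $-J|x|^2\le Q^2/J-2Q\,{\rm Re}\,x$. This gives $\Phi_L\le dQ^2/J+g_L(Q)$, where $g_L$ is eq.~(\ref{g}) with a sum over momenta. Restricting the supremum to $\mu\ge2dQ+\eta$ changes it by at most $\kappa\eta$, and on that range the sums converge uniformly. Hence
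\begin{equation}\label{upper}
\limsup_{L\to\infty}\Phi_L\le\fs .
\end{equation}

It remains to prove the opposite inequality. Given an admissible $\sigma$, put $q_b=|\sigma(O_b)|$ and give $Q_b$ the phase of $\sigma(O_b)$. The Gibbs variational principle for eq.~(\ref{quad}) yields
\begin{equation}\label{dual}
V\Phi(\sigma)\ge\sum_b\big(2|Q_b|q_b-Jq_b^2\big)-\kappa\sum_i\mu_i+{\cal F}(Q,\mu).
\end{equation}
We are free to choose $|Q_b|$ and $\mu_i$ depending on $\sigma$.

For the ferromagnet, ${\cal F}=-T\tr F(\beta(\mu-Q))$, where $\mu$ is a diagonal matrix and $Q$ is the hopping matrix. Write $F(x)=\sum_{l\ge1}e^{-lx}/l$ and expand in powers of $Q$. Every term is a positive multiple of a product of hoppings. Dropping the phases therefore only lowers ${\cal F}$, and we may take $Q_b\ge0$ in eq.~(\ref{dual}).

\section{Inhomogeneous couplings}\label{inhom}

Let $K$ be a symmetric hopping matrix with entries $K_b\ge0$. Define a local coupling and a measure of its inhomogeneity by
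\begin{equation}\label{rD}
r_i^2=\frac1{2d}\sum_{b\ni i}K_b^2,\qquad D_i=\sum_{b\ni i}(K_b^2-r_i^2)^2 .
\end{equation}
Let $y$ be a positive diagonal matrix with $2dr_i\le\theta y_i$, where $\theta<1$. We claim that
\begin{equation}\label{det}
-\ln\det(1-y^{-1}K)\le-\sum_i\Big[\int_k\ln\Big(1-\frac{r_i\varepsilon(k)}{y_i}\Big)+\frac{D_i}{4y_i^4}\Big]+V\sum_{p\ge L}\frac{\theta^p}p .
\end{equation}

Give each site a label consisting of $y_i$ and the $2d$ couplings on its half bonds. For an arbitrary arrangement of these labels, let the coupling of a bond be the geometric mean of those on its two halves. Consider
\begin{equation}
Z=\int\prod_id\phi_i\,\exp\Big(-\frac12\sum_iy_i\phi_i^2+\sum_{\langle ij\rangle}K_{ij}\phi_i\phi_j\Big)\propto\det(y-K)^{-1/2}.
\end{equation}
This is finite for every arrangement, because the half-bond couplings at site $i$ sum to at most $2dr_i<y_i$.

Cut the torus into two halves by planes bisecting bonds. Expanding the exponential on the cut bonds and applying the Schwarz inequality gives $Z^2\le Z_+Z_-$. Here $Z_\pm$ belong to the arrangements consisting of one half and its mirror image. By the chessboard estimate \cite{fils}, $Z$ is then at most the geometric mean of the $V$ integrals obtained by spreading a single label over the torus through repeated reflections.

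The arrangement generated by site $i$ has $y=y_i$ everywhere. Its hopping matrix is $\sum_{a=1}^dX_a$, where $X_a$ acts only on coordinate $a$ and alternates between the two couplings $K_{a\pm}$ of site $i$. Expand the logarithm of its determinant in powers of the hopping. The orders $p\ge L$ give the last term of eq.~(\ref{det}). For $p<L$ no walk winds around the torus, so the moments per site are those of the infinite lattice.

The odd moments vanish. The moment of order $2p$ of $X_a$ is
\begin{equation}\label{moment}
\int_0^{2\pi}\frac{d\vartheta}{2\pi}\big(K_{a+}^2+K_{a-}^2+2K_{a+}K_{a-}\cos\vartheta\big)^p .
\end{equation}
At fixed $s_a=K_{a+}^2+K_{a-}^2$, this is nondecreasing in $K_{a+}K_{a-}$. So no moment of $\sum_aX_a$ decreases when both couplings are replaced by $\rho_a=\sqrt{s_a/2}$.

The moment generating function is then $\prod_aI_0(2t\rho_a)$. The coefficient of $t^{2p}/(p!)^2$ in $I_0(2t\rho_1)I_0(2t\rho_2)$ is again eq.~(\ref{moment}), with $\rho_1,\rho_2$ in place of $K_{a\pm}$. Equalizing the $\rho_a^2$ in pairs and passing to the limit, we find that every moment is at most $\int_k(r_i\varepsilon)^p$.

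Finally, the fourth moment of $\sum_aX_a$ is $3(\sum_as_a)^2-\sum_as_a^2-\sum_{b\ni i}K_b^4$. It falls short of $\int_k(r_i\varepsilon)^4$ by at least $D_i$. This proves eq.~(\ref{det}).

\section{Ferromagnetic couplings}\label{ferro}

For the ferromagnet, $\beta g$ and $\beta m$ depend on $Q$ and $T$ only through the scalar $K=\beta Q$. Differentiating eq.~(\ref{g}) gives $g'(Q)=-2dq(K)$, with the continuous function
\begin{equation}\label{q}
q(K)=\kappa-\frac1{2d}\int_k\lambda\,\nB(\beta m+K\lambda).
\end{equation}
The stationarity condition in eq.~(\ref{fs}) is $Q=Jq$.

Let $\Delta=\nabla^\dagger\nabla$ be the lattice Laplacian, and put $P(t)=V^{-1}\tr e^{-t\Delta}$. Uniformly in $L$, including $L=\infty$, $P(t)$ lies between constant multiples of $(1+t)^{-d/2}+L^{-d}$. Consequently
\begin{equation}\label{heat}
t|P'(t)|+t^2P''(t)\le CP(t),\qquad P(ut)\le C(1+u^{-d/2})P(t).
\end{equation}
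The thermal density at $L=\infty$ is $\sum_{l\ge1}e^{-l\beta m}P(lK)\le\kappa$. Using either this with eq.~(\ref{heat}), or $\nB(x)\le1/x$, we find
\begin{equation}\label{qbound}
0\le\kappa-q(K)\le C\min(1,\kappa)/K .
\end{equation}

\subsection{Low temperatures}\label{low}

Suppose that $T\le cJ\kappa(1+\kappa)$ with $c$ small. By eq.~(\ref{qbound}), $Jq(K)-TK$ is nonnegative at $K=J\kappa/2T$. It is nonpositive at $K=J\kappa/T$. So there is a stationary point with $q\ge\kappa/2$. We show that any such point gives the global minimum.

In eq.~(\ref{dual}) choose
\begin{equation}\label{choice}
Q_b=Q(1+u_b),\qquad u_b=\frac23\,\frac{q_b-q}{q},\qquad \mu_i=m'+\sum_{b\ni i}Q_b,
\end{equation}
where $m'=m(Q)+\eta$ and $\eta>0$. Note that $|u_b|\le2/3$. The one-particle Hamiltonian is $h=m'+Q\Delta_u$, with $\Delta_u=\nabla^\dagger(1+u)\nabla$.

Put $G(u)=\tr F(\beta h)$. Its derivative with respect to any $u_b$ at $u=0$ is $-\beta Qx$, where $x\to2(\kappa-q)$ when first $L\to\infty$ and then $\eta\to0$. We prove below that, for large $L$,
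\begin{equation}\label{rem}
G(u)\le G(0)-\beta Qx\sum_bu_b+B\sum_bu_b^2,\qquad B=\min(1,C\kappa).
\end{equation}
Insert eqs.~(\ref{choice}) and (\ref{rem}) in eq.~(\ref{dual}). The terms linear in $q_b-q$ cancel because $Q=Jq$, and we are left with
\begin{equation}\label{gain}
\Phi(\sigma)\ge\frac{dQ^2}J+g(Q)+\Big(\frac J3-\frac{4TB}{9q^2}\Big)\frac1V\sum_b(q_b-q)^2-o(1).
\end{equation}
The error vanishes in the same limit, uniformly in $\sigma$. The bracket is nonnegative when $TB\le3Jq^2/4$, which holds if $c$ is small. Comparison with eq.~(\ref{upper}) shows that $Q$ is a minimizer in eq.~(\ref{fs}) and that $\Phi_L\to\fs$. This proves case (i), given eq.~(\ref{rem}).

\subsubsection{Remainder for arbitrary spin}

The function $\nB(x)-1/x$ is increasing. Hence $[\nB(x)-\nB(x')]/(x'-x)\le1/(xx')$. By second order perturbation theory, the second derivative of $G$ at $u$ in a direction $v$ is at most
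\begin{equation}
\tr\big(h^{-1}Q\nabla^\dagger v\nabla\big)^2=\sum_{b,b'}\frac{v_b}{1+u_b}\frac{v_{b'}}{1+u_{b'}}\Pi_{bb'}^2\le\sum_b\frac{v_b^2}{(1+u_b)^2}.
\end{equation}
Here $\Pi=Q\sqrt{1+u}\,\nabla h^{-1}\nabla^\dagger\sqrt{1+u}$, and we used $0\le\Pi\le1$. Integrating twice along the segment from $0$ to $u$ bounds the remainder by $\sum_b[u_b-\ln(1+u_b)]$. This is at most $\sum_bu_b^2$ for $u_b\ge-2/3$, so eq.~(\ref{rem}) holds with $B=1$.

\subsubsection{Remainder for small spin}

For $t>0$ define
\begin{equation}
R=(1+t\Delta)^{-1},\qquad A=\sqrt t\,\nabla R,\qquad \xi_b=\frac1{1+u_b}-1,\qquad W=A^\dagger\xi A .
\end{equation}
Note that $|\xi_b|\le2$. Thomson's principle reads
\begin{equation}
\langle\phi,(1+t\Delta_u)^{-1}\phi\rangle=\min_{j}\Big[\Vert\phi-\nabla^\dagger j\Vert^2+\sum_b\frac{j_b^2}{t(1+u_b)}\Big].
\end{equation}
The trial current $j=t\nabla R\phi$ gives $(1+t\Delta_u)^{-1}\le R+W$. Since $\chi(r)=e^{1-1/r}$ is increasing, it follows that $\tr e^{-t\Delta_u}\le\tr\chi(R+W)$.

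Fix an integer $M\ge2$ with $M>d/2$. For suitable $C$ the function $Cr^M-\chi(r)$ is convex on $r\ge0$. Therefore
\begin{equation}\label{words}
\tr[\chi(R+W)-\chi(R)-\chi'(R)W]\le C\,\tr[(R+W)^M-R^M-MR^{M-1}W].
\end{equation}
Each term on the right has the form $\tr(\xi Y_1\cdots\xi Y_j)$ with $j\ge2$. Here $Y_l=AR^{M_l-1}A^\dagger$, $M_l\ge1$ and $\sum_lM_l=M$.

Put $\theta_l=M_l/M$, and attach a factor $|\xi|^{\theta_l}$ to each side of $Y_l$. What remains of each $\xi$ is bounded, since neighboring exponents sum to at most one. We use H\"older's inequality and the Lieb--Thirring inequality \cite{lt}, which states that $\tr(XYX)^p\le\tr X^pY^pX^p$ for $X,Y\ge0$ and $p\ge1$. They give
\begin{equation}
|\tr(\xi Y_1\cdots\xi Y_j)|\le C\prod_l\big[\tr\xi^2Y_l^{1/\theta_l}\big]^{\theta_l}\le\frac CV\,\tr R^M\sum_b\xi_b^2 .
\end{equation}
In the last step, the diagonal elements of $Y_l^{1/\theta_l}$ are all equal by symmetry, and the nonzero eigenvalues of $Y_l$ are those of $t\Delta R^{M_l+1}\le R^{M_l}$.

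By eq.~(\ref{heat}), $V^{-1}\tr R^M=\int_0^\infty\tau^{M-1}e^{-\tau}P(\tau t)\,d\tau/(M-1)!\le CP(t)$. The linear term in eq.~(\ref{words}) is $\tr\chi'(R)W=-(tP'(t)/d)\sum_b\xi_b$, and $\xi_b=-u_b+O(u_b^2)$. Altogether,
\begin{equation}
\tr e^{-t\Delta_u}\le VP(t)+\frac{tP'(t)}d\sum_bu_b+CP(t)\sum_bu_b^2 .
\end{equation}
Set $t=lK$, multiply by $e^{-l\beta m'}/l$ and sum over $l$. The coefficient of $\sum_bu_b^2$ is at most $C$ times the density at $m'$, which is below $\kappa$ for large $L$. This proves eq.~(\ref{rem}) with $B=C\kappa$.

\subsection{Large spin at higher temperatures}

For case (ii) it remains to treat $T\ge cJ\kappa^2$. Now choose $Q_b=Jq_b$ in eq.~(\ref{dual}). Put $K_b=\beta Q_b$ and define $r_i,D_i$ by eq.~(\ref{rD}). Choose $\beta\mu_i=y_i=y(r_i)$, where
\begin{equation}
y(r)=\beta[\mu(Tr)+\eta],\qquad 0<\beta\eta\le1/\kappa .
\end{equation}
We will show that, for large $\kappa$,
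\begin{equation}\label{lda}
\tr F(y-K)\le\sum_i\int_kF\big(y_i-r_i\varepsilon(k)\big)+o(V),
\end{equation}
uniformly in $\sigma$ at fixed $\eta$. Since $\sum_bK_b^2=d\sum_ir_i^2$, eq.~(\ref{dual}) then becomes
\begin{equation}\label{local}
\Phi(\sigma)\ge\frac1V\sum_i\Big[\frac{d(Tr_i)^2}J+g(Tr_i)\Big]-\kappa\eta-o(1)\ge\fs-\kappa\eta-o(1),
\end{equation}
which is the required bound.

Two properties of $y(r)$ are needed. First, it has Lipschitz constant $2d$. Indeed, $\mu(Q)$ is the smallest $\mu\ge2dQ$ with density at most $\kappa$, and $|\varepsilon|\le2d$. Second, $\beta m\le\ln(1+1/\kappa)$ and $K_b\le1/(c\kappa)$. Hence $y(r)$ and $2dr$ are at most $\Omega=C/\kappa$ on the range of interest.

Write $F(x)=-\ln x+\sum_pc_px^p$. The series has radius of convergence $2\pi$, so $|c_p|\le C$. For the part $-\ln x$, eq.~(\ref{det}) gives eq.~(\ref{lda}) with a margin $\sum_iD_i/4\Omega^4$. For the powers, define
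\begin{equation}
\delta_p=\tr(y-K)^p-\sum_i\int_k(y_i-r_i\varepsilon)^p .
\end{equation}
We claim that $\delta_p=0$ for $p\le3$, and that
\begin{equation}\label{defect}
|\delta_p|\le C^p\,\Omega^{p-4}\sum_iD_i\qquad(4\le p<L).
\end{equation}
The orders $p\ge L$ contribute $o(V)$, because $|\delta_p|\le2V(2\Omega)^p$. For small $\Omega$, the claim bounds the sum of the other orders by $C\sum_iD_i$. This is less than the margin when $\kappa$ is large, so eq.~(\ref{lda}) follows.

To prove the claim, write the trace as a sum over starting sites and over closed walks of $p$ steps. Each step is a stay, with factor $y_i$, or a jump, with factor $-K_b$. There are at most $(2d+1)^p$ walks, and the number $\jmath$ of jumps is even. The second term of $\delta_p$ is the same sum, with each walk starting at $i$ given the weight $r_i^\jmath y_i^{p-\jmath}$. The walks with $\jmath=0$ cancel.

For $\jmath=2$, use $2dr_i^2=\sum_{b\ni i}K_b^2$. Pair a walk on $b=\langle ij\rangle$ with its mirror image starting from the other end. If it stays $a$ times at its starting point and $a'=p-2-a$ times at the other end, the pair contributes
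\begin{equation}
-K_b^2\,(y_i^a-y_j^a)(y_i^{a'}-y_j^{a'})
\end{equation}
to $\delta_p$. This vanishes for $p\le3$. Otherwise its modulus is at most $Cp^2\Omega^{p-4}K_b^2(r_i-r_j)^2$. The bound is of the required form, since
\begin{equation}
K_b^2(r_i-r_j)^2\le2d(r_i^2-r_j^2)^2\le4d(D_i+D_j).
\end{equation}

For $\jmath\ge4$, write the weight of the walk as $\prod_{l=1}^p\varphi_l(v_l)$. For a jump, $\varphi_l(v)=v$ and $v_l=K_b$. For a stay, $\varphi_l(v)=y(v)$ and $v_l=r_i$. Define
\begin{equation}
\psi_l(v)=\int_0^v\varphi_l'(v')\prod_{l'\ne l}\varphi_{l'}(v')\,dv',\qquad\text{so that}\quad\sum_l\psi_l(v)=v^\jmath y(v)^{p-\jmath}.
\end{equation}
All $v_l$ lie between the smallest and largest couplings $v_\mp$ on the bonds touching the walk. The difference $\prod_l\varphi_l(v_l)-\sum_l\psi_l(v_l)$ vanishes when the $v_l$ coincide. Its derivative with respect to $v_l$ is
\begin{equation}
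\varphi_l'(v_l)\Big[\prod_{l'\ne l}\varphi_{l'}(v_{l'})-\prod_{l'\ne l}\varphi_{l'}(v_l)\Big].
\end{equation}
Telescoping the bracket leaves products of $p-2$ factors, at least two of which are jumps. The difference is therefore bounded by
\begin{equation}
Cp^2\Omega^{p-4}v_+^2(v_+-v_-)^2\le Cp^2\Omega^{p-4}(v_+^2-v_-^2)^2\le Cp^3\Omega^{p-4}\sum_{i\in\rm walk}D_i .
\end{equation}
The last step links the two extreme bonds through sites of the walk, using $|K_b^2-K_{b'}^2|\le\sqrt{2D_i}$ for $b,b'\ni i$.

Now sum $\psi_l(v_l)$ over the starting site, and average over permutations of the axes. A stay gives $\sum_i\psi_l(r_i)$. A jump gives $\sum_i(2d)^{-1}\sum_{b\ni i}\psi_l(K_b)$. For a jump, the derivative of $\psi_l$ with respect to $v^2$ is $v^{\jmath-2}y^{p-\jmath}/2$. Because $\jmath\ge4$, this has Lipschitz constant at most $Cp\,\Omega^{p-4}$ in the variable $v^2$. Since $r_i^2$ is the mean of the $K_b^2$, replacing $K_b$ by $r_i$ costs at most $Cp\,\Omega^{p-4}D_i$ per site. The sum over $l$ now gives $\sum_ir_i^\jmath y_i^{p-\jmath}$, which cancels against the second term of $\delta_p$. This proves eq.~(\ref{defect}), and with it case (ii).

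\subsection{High temperatures}

The two sites of a bond have entropy at most that of the Gaussian state with densities $\kappa$ and correlation $q_b$. Since $s''$ is concave, this is
\begin{equation}
s(\kappa+q_b)+s(\kappa-q_b)\le2s(\kappa)-\frac{q_b^2}{\kappa(1+\kappa)} .
\end{equation}
The bonds split into $2d$ perfect matchings. Apply subadditivity to each matching and average. This gives $S(\sigma)\le Vs(\kappa)-\sum_bq_b^2/[2d\kappa(1+\kappa)]$. For $T\ge2dJ\kappa(1+\kappa)$ we get $\Phi(\sigma)\ge-Ts(\kappa)=g(0)\ge\fs$, which proves case (iii).

\subsection{Finite temperature phase transition}\label{transition}

Let $d\ge3$. The spherical model has its critical point at $K_c$, defined by $\int_k\nB(K_c\lambda)=\kappa$, and is condensed for $K>K_c$. From eq.~(\ref{q}), with $w=\nB(1+\nB)$ evaluated at $\beta m+K\lambda$,
\begin{equation}\label{qprime}
2dq'(K)=\int_k\lambda^2w-\frac{(\int_k\lambda w)^2}{\int_kw}\qquad(K<K_c).
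\end{equation}
For $K>K_c$ the second term is absent. A stationary point $K>0$ belongs to the temperature $T(K)=Jq(K)/K$.

\subsubsection{Small spin}

As $\kappa\to0$ we have $K_c\to\infty$, with $\kappa\simeq\zeta(d/2)(4\pi K_c)^{-d/2}$. By eq.~(\ref{qbound}), all $K$ near $K_c$ have $q\ge\kappa/2$ and $T(K)\le cJ\kappa$. Section \ref{low} shows that they are global minimizers at their temperatures.

Eqs.~(\ref{heat}) and (\ref{qprime}) give $0\le Kq'\le C\kappa/K\le q/2$. Hence $d\ln T/d\ln K$ lies between $-1$ and $-1/2$, and $K_c-K$ is comparable to $T-T_c$. The limiting magnet thus passes continuously through the spherical critical point, at
\begin{equation}
T_c=\frac{Jq(K_c)}{K_c}\simeq4\pi J\kappa\Big[\frac{\kappa}{\zeta(d/2)}\Big]^{2/d}.
\end{equation}
By stationarity, its entropy is that of the spherical model at the same $K$. Its specific heat is therefore
\begin{equation}
{\cal C}=\frac{{\cal C}_{\rm sph}}{1-Kq'/q},\qquad {\cal C}_{\rm sph}=2dK^2q',
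\end{equation}
where ${\cal C}_{\rm sph}$ is the specific heat at fixed $Q$. The denominator lies between $1/2$ and $1$. So the singularity is the spherical one \cite{joyce}, namely a kink with $\alpha=-1$ in $d=3$ and a jump for $d>4$.

\subsubsection{Large spin}

As $\kappa\to\infty$ we have $K_c\to0$. The definition of $K_c$ and eqs.~(\ref{q}) and (\ref{qprime}) give
\begin{equation}
\kappa K_c\to\int_k\frac1\lambda,\qquad K_c[\kappa-q(K_c)]\to\frac1{2d},\qquad K_c^2q'(K_c+)\to\frac1{2d}.
\end{equation}
Consequently
\begin{equation}
2dK_c\big[q(K_c)-K_cq'(K_c+)\big]\to\int_k\frac{2d}\lambda-2 .
\end{equation}
The integral is the mean number of visits of a simple random walk to its starting point. It equals $\int_0^\infty e^{-t}I_0(t/d)^d\,dt$, which decreases with $d$ and is $1.516\ldots$ for $d=3$ \cite{joyce}. The limit is therefore negative.

The function minimized in eq.~(\ref{fs}) has derivative $2d(Q/J-q)$. Whenever $K_c$ is stationary, the second derivative from the right has the sign of $q-K_cq'(K_c+)$, which is negative. So $K_c$ is not a minimizer at any temperature.

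All minimizers satisfy $K\le J\kappa/T$, so they lie below $K_c$ at high $T$. By section \ref{low} there is one above $K_c$ at low $T$. Take the supremum of the temperatures having a minimizer $K\ge K_c$. By continuity, at that temperature there are minimizers strictly on both sides of $K_c$.

Now $\beta\fs$ is a minimum of functions linear in $T$, with slopes $dK^2/J$. It therefore has a kink at this temperature. By case (ii), the kink belongs to the limiting free energy of the magnet, which has a first order transition with a nonzero latent heat. This confirms, for the quantum model and with no assumption on the saddle point, the behavior found for the classical limit in Refs.~\cite{sokal,ts}.

\section{Antiferromagnetic couplings}\label{anti}

In eq.~(\ref{dual}) choose $|Q_b|=Jq_b$. Define $r_i$ by eq.~(\ref{rD}) with $K_b=|Q_b|$, and put $\mu_i=\mu(r_i)+\eta$. Let $\tau_i=\pm1$ on the two sublattices, and let $Q$ be the Hermitian matrix whose entry from the odd to the even end of $b$ is $Q_b$.

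The Bogoliubov energies of eq.~(\ref{quad}) are the moduli of the eigenvalues of $\tau(\mu-Q)$. The product formula for the hyperbolic sine then gives
\begin{equation}\label{matsu}
-\beta{\cal F}=\sum_iF(\beta\mu_i)-\sum_{\omega\in2\pi T\mathbb Z}\ln\big|\det\big(1-(\mu+i\omega\tau)^{-1}Q\big)\big| .
\end{equation}
Expand each logarithm in closed walks and bound every weight by its modulus. The term at frequency $\omega$ is then at most the left side of eq.~(\ref{det}), with $y_i=\sqrt{\mu_i^2+\omega^2}$.

We may take $\theta=r_0/\sqrt{(r_0+\eta)^2+\omega^2}$, where $r_0=2dJ\sqrt{\kappa(1+\kappa)}$. The last term of eq.~(\ref{det}), summed over $\omega$, is then $o(V)$. Drop the $D_i$ and use the symmetry $\varepsilon\to-\varepsilon$ of the momentum integral. Site $i$ contributes
\begin{equation}
-\frac12\sum_\omega\int_k\ln\Big(1-\frac{r_i^2\varepsilon^2}{\mu_i^2+\omega^2}\Big)=-\int_k\ln\frac{\sinh(\beta E_{ik}/2)}{\sinh(\beta\mu_i/2)},\qquad E_{ik}=\sqrt{\mu_i^2-r_i^2\varepsilon^2}.
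\end{equation}
Inserting this in eq.~(\ref{matsu}) gives
\begin{equation}
{\cal F}\ge\sum_i\int_k\Big[\frac{E_{ik}-\mu_i}2-TF(\beta E_{ik})\Big]-o(V).
\end{equation}
As in eq.~(\ref{local}), it follows that $\Phi(\sigma)\ge\fs-\kappa\eta-o(1)$. Letting $L\to\infty$ and then $\eta\to0$ proves case (iv).

\section{Conclusion}

We have proved a quantum analog of Stanley's limit for the spherical spins of Refs.~\cite{theo,sgn}. The strict local constraints of the magnet collapse to one spherical constraint, and the bond fields to one coupling, determined by eq.~(\ref{fs}). For the ferromagnet at large spin, the regime considered in Ref.~\cite{sgn}, this holds at all temperatures. The correspondence of critical behavior needs a qualification, however. The spherical critical point is reached at small spin and is never reached at large spin.

One range of the ferromagnet remains open:
\begin{equation}
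\kappa<\kappa_1,\qquad c\,\kappa(1+\kappa)<T/J<2d\,\kappa(1+\kappa).
\end{equation}
There we have proved only the variational formula (\ref{red}) and the upper bound (\ref{upper}). A proof of eq.~(\ref{lda}) without the smallness condition on $\Omega$ would close this range.

All our statements concern the free energy in zero field and in the limit $N\to\infty$. Correlation functions, the transversal field of Ref.~\cite{sgn}, and the survival of the transitions at finite $N$ require further work.

\begin{thebibliography}{99}
\bibitem{berlin} T.~H. Berlin and M. Kac, Phys. Rev. {\bf 86}, 821 (1952).
\bibitem{stanley} H.~E. Stanley, Phys. Rev. {\bf 176}, 718 (1968).
\bibitem{kac} M. Kac and C.~J. Thompson, Phys. Norv. {\bf 5}, 163 (1971).
\bibitem{shcherbina} M.~V. Shcherbina, Theor. Math. Phys. {\bf 77}, 1323 (1988).
\bibitem{obermair} G. Obermair, in {\it Dynamical Aspects of Critical Phenomena}, edited by J.~I. Budnick and M.~P. Kawatra (Gordon and Breach, New York, 1972).
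\bibitem{vojta} T. Vojta, Phys. Rev. B {\bf 53}, 710 (1996).
\bibitem{theo} Th.~M. Nieuwenhuizen, Phys. Rev. Lett. {\bf 74}, 4293 (1995).
\bibitem{sgn} R. Serral Graci\`a and Th.~M. Nieuwenhuizen, Phys. Rev. E {\bf 69}, 056119 (2004); cond-mat/0304150.
\bibitem{wald} S. Wald and M. Henkel, J. Stat. Mech. P07006 (2015); arXiv:1503.06713.
\bibitem{arovas} D.~P. Arovas and A. Auerbach, Phys. Rev. B {\bf 38}, 316 (1988).
\bibitem{takahashi} M. Takahashi, Phys. Rev. Lett. {\bf 58}, 168 (1987).
\bibitem{sarker} S. Sarker, C. Jayaprakash, H.~R. Krishnamurthy and M. Ma, Phys. Rev. B {\bf 40}, 5028 (1989).
\bibitem{tms} O. Tchernyshyov, R. Moessner and S.~L. Sondhi, Europhys. Lett. {\bf 73}, 278 (2006).
\bibitem{misguich} G. Misguich, Phys. Rev. B {\bf 86}, 245132 (2012); arXiv:1207.4058.
\bibitem{sokal} A.~D. Sokal and A.~O. Starinets, Nucl. Phys. B {\bf 601}, 425 (2001), Sec.~3.1.
\bibitem{ts} O. Tchernyshyov and S.~L. Sondhi, Nucl. Phys. B {\bf 639}, 429 (2002); cond-mat/0202128.
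\bibitem{speer} E.~R. Speer, Lett. Math. Phys. {\bf 10}, 41 (1985).
\bibitem{cgs} M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. {\bf 339}, 279 (2015).
\bibitem{klippel} A. Klippel, arXiv:2608.25506.
\bibitem{openai} OpenAI, {\it Spontaneous magnetization in the quantum Heisenberg ferromagnet}, preprint (2026), github.com/openai/math.
\bibitem{bh} F.~G.~S.~L. Brand\~ao and A.~W. Harrow, Commun. Math. Phys. {\bf 342}, 47 (2016); arXiv:1310.0017.
\bibitem{fsv} M. Fannes, H. Spohn and A. Verbeure, J. Math. Phys. {\bf 21}, 355 (1980).
\bibitem{lieb} E.~H. Lieb, Phys. Rev. Lett. {\bf 73}, 2158 (1994); E.~H. Lieb and B. Nachtergaele, Phys. Rev. B {\bf 51}, 4777 (1995).
\bibitem{fils} J. Fr\"ohlich, R. Israel, E.~H. Lieb and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).
\bibitem{lt} E.~H. Lieb and W. Thirring, in {\it Studies in Mathematical Physics} (Princeton University Press, 1976), p.~269; H. Araki, Lett. Math. Phys. {\bf 19}, 167 (1990).
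\bibitem{joyce} G.~S. Joyce, in {\it Phase Transitions and Critical Phenomena}, Vol.~2, edited by C. Domb and M.~S. Green (Academic Press, London, 1972).
\end{thebibliography}

\end{document}
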